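\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\it #1.}~~}{\ \mbox{$\Box$}\par\medskip}

\newcommand{\subgp}[1]{\langle{#1}\rangle}
\def\Z{\mathbb Z}
\def\R{\mathbb R}

\begin{document}
\title{On the largest incomplete sets of units of the cyclic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of units of $\Z_n$ is {\em complete} if its nonempty subset sums
cover $\Z_n$. Let $f(n)$ be the largest size of an incomplete set of
units. Hamidoune, Llad\'o and Serra proved that $f(n)\le 1+2\sqrt{n-4}$,
which settled a conjecture of Vu.

We give an explicit formula which determines $f(n)$, for every large
$n$, up to an additive error $10n/\varphi(n)=O(\log\log n)$. The order of
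this error is best possible. For almost all $n$ the error is at most $1$
and $f(n)\sim 2\sqrt{\varphi(n)}$. We find the exact value of $f(n)$ for
almost all odd $n$, and for all large $n$ with $\varphi(n)\ge 5n/8$.
\end{abstract}

\section{Introduction}

We write $\Z_n$ for the integers modulo $n$ and $U$ for the set of its
$\varphi(n)$ units. For a subset $X$ of an abelian group, let $S_X$ be the
set of sums of nonempty subsets of $X$, and let
$$S_X^0=S_X\cup\{0\}=\sum_{x\in X}\{0,x\}.$$
A set $A\subset U$ is {\em complete} if $S_A=\Z_n$, and {\em incomplete}
otherwise. This property is unchanged when $A$ is multiplied by a unit.
We denote by $f(n)$ the largest size of an incomplete subset of $U$.

For a prime $p$, Erd\H{o}s and Heilbronn \cite{EH} proved that
$f(p)=O(\sqrt p)$, and Olson \cite{OLS} obtained $f(p)\le2\sqrt p$. The
exact value $f(p)=\lfloor2\sqrt{p-2}\rfloor-1$ for odd $p$ follows from
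the work of Dias da Silva and Hamidoune \cite{DH}; see also \cite{FGG}.
Deshouillers and Freiman \cite{DF} and Nguyen, Szemer\'edi and Vu
\cite{NSV} showed that a nearly extremal incomplete subset of $\Z_p$ has a
dilate whose absolute values add up to at most $p+o(p)$.

For general $n$, Vu \cite{VU} proved that $f(n)=O(\sqrt n)$. Hamidoune,
Llad\'o and Serra \cite{HLS} confirmed his conjecture on the constant by
showing that
\begin{equation}\label{eq:hls}
f(n)\le1+2\sqrt{n-4}\qquad(n\ge5).
\end{equation}
Quadratic lower bounds for $|S_X^0|$ in arbitrary abelian groups were
given by DeVos, Goddyn, Mohar and \v{S}\'amal \cite{DGMS}, by Griffiths
\cite{GR}, and by Balandraud, Girard, Griffiths and Hamidoune
\cite{BGGH}, who extended Olson's estimate to groups of odd order. As far
as we know, the bounds for $f(n)$ obtained along these lines are at best
$(2+o(1))\sqrt n$. The companion problem of representing only $0$, with
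no coprimality condition, was recently solved for large $n$ by Han, Liu
and Zhong \cite{HLZ}.

The true size of $f(n)$ depends on the divisors of $n$. Let $m>1$ divide
$n$. We call the distance $\|a\|_m$ from $a$ to the nearest multiple of
$m$ the {\em norm} of $a$, and we put $\|A\|_m=\sum_{a\in A}\|a\|_m$. Let
$r_1<r_2<\cdots$ be the positive integers coprime with $m$, and set
$$h=\frac{\varphi(n)}{\varphi(m)},\qquad w_m(k)=r_{\lceil k/(2h)\rceil},
\qquad T_m(k)=w_m(1)+\cdots+w_m(k).$$
Thus $w_m(1),\ldots,w_m(\varphi(n))$ are the norms of the units in
increasing order, and $T_m(k)$ is the least value of $\|A\|_m$ over the
sets of $k$ units. Define
$$K(n)=\max\{k:\ T_m(k)\le m-2\mbox{ for some divisor $m>1$ of $n$}\}.$$
Since $S_A^0$ meets at most $\|A\|_m+1$ classes modulo $m$, we have
$f(n)\ge K(n)$. Our main result says that this construction is
essentially optimal for every $n$.

\begin{theorem}\label{main}
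For every sufficiently large $n$,
$$K(n)\le f(n)\le K(n)+\frac{10\,n}{\varphi(n)}.$$
If moreover $n$ has no divisor in $[\sqrt{\varphi(n)},25\sqrt n\,]$, then
$f(n)\le K(n)+1$. On the other hand, there are integers $n$ with
$n/\varphi(n)$ arbitrarily large and $f(n)\ge K(n)+n/(11\varphi(n))$.
\end{theorem}

Almost all $n$ satisfy the condition on divisors. For these $n$, Theorem
\ref{criterion} below describes all incomplete sets of size $K(n)+1$, and
so decides between the two possible values. For odd $n$ there is a closed
formula. Let $\nu$ be the number of primes dividing $n$ but not $m$, and
put
$$e_m(k)=\begin{cases}
-2&\text{if $m=n$,}\\
0&\text{if $m<n$ and $\nu=0$,}\\
0&\text{if $\nu=1$, $n/m$ is prime, $2h\mid k$ and $\gcd(w_m(k)+1,m)>1$,}\\
1&\text{if $\nu=1$ and $k\equiv\pm1\pmod{2h}$,}\\
2&\text{otherwise.}
\end{cases}$$

\begin{theorem}\label{exact}
Let $n$ be a sufficiently large odd integer having no divisor $m$ with
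$1.9\sqrt{\varphi(n)}\le m\le1.5\sqrt n$. Then
$$f(n)=\max\{k:\ T_m(k)\le m+e_m(k)\mbox{ for some divisor $m>1$ of $n$}\}.$$
In particular, this holds for all large $n$ with $\varphi(n)\ge5n/8$.
\end{theorem}

The following consequences can be compared directly with (\ref{eq:hls}).

\begin{cor}\label{cor}
\begin{itemize}
\item[(i)] $f(n)\sim2\sqrt{\varphi(n)}$ on a set of integers of density one.
\item[(ii)] For large $n$ and every prime $p\mid n$, we have
$f(n)\le2\sqrt{n-n/p}+10n/\varphi(n)$.
\item[(iii)] For large $n$, every set of $\lfloor2\sqrt{n-2}\rfloor$ units
is complete.
\end{itemize}
\end{cor}

Part (iii) is sharp for primes. Part (i) does not extend to all integers:
we have $K(m^2)\ge m-2$, so that $f(n)/\sqrt{\varphi(n)}$ is unbounded.

We have not computed how large $n$ must be. We also leave open the exact
value of $f(n)$ for the set of density zero not covered by Theorems
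\ref{exact} and \ref{criterion}. We expect the correction to $K(n)$ to be
rarely needed:

\begin{conj}
The equality $f(n)=K(n)$ holds for almost all $n$.
\end{conj}

\section{Some tools}

From now on $n$ is sufficiently large, $K=K(n)$, $m>1$ is a divisor of
$n$, and $d=n/m$. Note that $h=d\prod(1-1/p)\le d$, where the product is
over the primes dividing $n$ but not $m$. We begin with known results.

\begin{theorem}[Kneser, see \cite{NAT}]\label{kneser}
Let $B_1,\ldots,B_t$ be nonempty subsets of a finite abelian group and let
$H$ be the stabilizer of their sum. Then
$$|B_1+\cdots+B_t|\ge|B_1+H|+\cdots+|B_t+H|-(t-1)|H|.$$
\end{theorem}

As in \cite{OLS}, put $\lambda_B(x)=|(B+x)\setminus B|$, so that
$|B+\{0,x\}|=|B|+\lambda_B(x)$. Since $\sum_x|B\cap(B+x)|=|B|^2$, any two
subsets $B,C$ of a finite abelian group satisfy
\begin{equation}\label{eq:olson}
\sum_{x\in C}\lambda_B(x)\ge|B|(|C|-|B|).
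\end{equation}

\begin{lem}[{Hamidoune, Llad\'o and Serra \cite[Lemma 3.2]{HLS}}]\label{hls}
If $X\subset U$, $|X|\ge2$ and $X\cap(-X)=\emptyset$, then
$|S_X^0|\ge\min\{(n+2)/2,\ 3+|X|(|X|-1)/2\}$.
\end{lem}

Any set of $s$ units has a subset of size at least $s/2$ which is disjoint
from its negative. Hence
\begin{equation}\label{eq:quad}
|S_X^0|\ge|X|^2/16\quad\mbox{ if $X\subset U$ and $4\le|X|\le\sqrt n$.}
\end{equation}

Let $\omega$ be the number of primes dividing $n$, and put
$J=2\cdot9^{\omega}$. Recall that $J=n^{o(1)}$ and
$n/\varphi(n)=O(\log\log n)$. The next lemma is the sieve of Legendre.

\begin{lem}\label{sieve}
For each prime $p\mid n$ forbid $\kappa_p\le\min(2,p-1)$ classes modulo
$p$, and put $\rho=\prod_{p\mid n}(1-\kappa_p/p)\ge3^{-\omega}$. The number
of allowed integers among $y$ consecutive ones differs from $\rho y$ by at
most $3^\omega$. In particular, any $J$ consecutive integers include an
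allowed one.
\end{lem}

\begin{proof}
Inclusion and exclusion involves $\prod(1+\kappa_p)\le3^\omega$ residue
classes, and each of them is counted with an error at most $1$.
\end{proof}

\begin{lem}\label{T}
Let $k\ge1$, let $p$ be a prime divisor of $n$, and fix $\delta>0$.
\begin{itemize}
\item[(i)] $T_m(k)=mk^2/(4\varphi(n))+O(Jk)$.
\item[(ii)] $w_m(k+1)\le w_m(k)+J$ and $w_m(k)\le4JT_m(k)/k$.
\item[(iii)] $T_m(k)\ge k^2/(4h)+k/2$.
\item[(iv)] $(2-o(1))\sqrt{\varphi(n)}\le K\le2\sqrt{n-n/p}$.
\item[(v)] If $X\subset U$ and $|X|\ge K-n^{1/2-\delta}$, then
$\|X\|_m\ge3m/4$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{sieve}, $r_i=im/\varphi(m)+O(J)$ and $r_{i+1}-r_i\le J$. Thus
$w_m(i)=im/(2\varphi(n))+O(J)$, and we get (i) and the first part of (ii).
From $i\le r_i\le Ji$ we obtain
$w_m(k)\le2Jw_m(\lceil k/2\rceil)\le4JT_m(k)/k$.

With $t=k/(2h)$ we have $T_m(k)=2h\int_0^tr_{\lceil x\rceil}\,dx$. Since
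$\int_0^t\lceil x\rceil\,dx\ge t(t+1)/2$, (iii) follows.

The lower bound in (iv) comes from (i) with $m=n$. For the upper bound it
suffices to show that $T_m(k)\ge k^2/(4d(1-1/p))$. If $p\nmid m$, this
follows from (iii) and $h\le d(1-1/p)$. If $p\mid m$, then $r_i\ge v_i$,
where $v_i$ is the $i$-th positive integer not divisible by $p$. The
function
$$\int_0^tv_{\lceil x\rceil}\,dx-\frac{pt^2}{2(p-1)}$$
is at least $\frac t2(1-\frac t{p-1})\ge0$ on $[0,p-1]$, it vanishes at
$p-1$, and its derivative has period $p-1$. So it is nonnegative for all
$t\ge0$, and the claim follows from $h\le d$.

In (v), we have $K=n^{1/2-o(1)}$, so (ii) gives
$$\|X\|_m\ge T_m(K+1)-(n^{1/2-\delta}+1)w_m(K+1)\ge(1-o(1))T_m(K+1).$$
Finally, $T_m(K+1)\ge\max(m-1,K+1)\ge0.9m$.
\end{proof}

Let $A$ be a set of $k\ge1$ units and let $w=w_m(k)$. Write
$x^+=\max(x,0)$. Since $T_m(k)=kw-\sum_{a\in U}(w-\|a\|_m)^+$, we have
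\begin{equation}\label{eq:excess}
\|A\|_m-T_m(k)=\sum_{a\in A}(\|a\|_m-w)^++\sum_{a\in U\setminus A}(w-\|a\|_m)^+.
\end{equation}

For $m\ge3$ we shall compute subset sums in the group
$$\Gamma=\Gamma_m=\{(y,g)\in\Z\times\Z_n:\ y\equiv g\pmod m\}.$$
We call $y$ the {\em height} of $(y,g)$. There are $d$ elements of each
height. The {\em lift} of a unit $a$ is the unique element of $\Gamma$ of
the form $\tilde a=(\|a\|_m,\pm a)$. If $(y,g)\in\Gamma$, $0<y<m/2$ and
$g\in U$, then $(y,g)$ is the lift of exactly two units, namely $g$ and
$-g$. For $X\subset U$ put
$$\sigma(X)=\sum_{a\in X}\tilde a,\qquad
\Sigma(X)=\{\sigma(Y):\ Y\subset X\},\qquad \tau(X)=\sigma(X)-(m,0).$$
Taking complements shows that $\Sigma(X)=\sigma(X)-\Sigma(X)$, a fact which
we refer to as {\em symmetry}. A height is {\em full} for $X$ if all the
elements of that height lie in $\Sigma(X)$.

The projection $\Gamma\to\Z_n$ has kernel $\subgp{(m,0)}$. It maps
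$\Sigma(X)$ onto a translate of $S_X^0$, because $\{0,-a\}=\{0,a\}-a$. In
particular,
\begin{equation}\label{eq:full}
\mbox{if $m$ consecutive heights are full for $X$, then $S_X^0=\Z_n$.}
\end{equation}

\begin{lem}\label{ends}
Let $A\subset U$, $m\ge3$ and $0\le F<m$. Let $E$ be the set of elements of
$\Gamma\setminus\Sigma(A)$ of height at most $F$. If $\tau(A)\in E+E$, then
$S_A^0\ne\Z_n$. The converse holds if every height $y$ with
$F<y<\|A\|_m-F$ is full for $A$.
\end{lem}

\begin{proof}
Let $\tau(A)=\alpha+\beta$ with $\alpha,\beta\in E$, and let $j\ge0$. As
$\Sigma(A)$ has no element of negative height, it contains neither
$\alpha-j(m,0)$ nor $\beta-j(m,0)$. By symmetry it does not contain
$\alpha+(j+1)(m,0)$. So it misses the coset $\alpha+\subgp{(m,0)}$.

Conversely, take a coset missed by $\Sigma(A)$, and let $\alpha$ be its
element with height in $(F-m,F]$. The height of $\alpha+(m,0)$ exceeds $F$
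and is not full, so it is at least $\|A\|_m-F$. By symmetry,
$\tau(A)-\alpha\in E$.
\end{proof}

\begin{lem}\label{gen}
Let $m\ge3$ and $\emptyset\ne X\subset U$. If the lifts of $X$ do not
generate $\Gamma_m$, then there are $u\in U$ and a divisor $m'>1$ of $n$
such that $\|ua\|_{m'}/m'\le\|a\|_m/(2m)$ for all $a\in X$.
\end{lem}

\begin{proof}
The subgroup $\Gamma'$ generated by the lifts projects onto $\Z_n$. It
meets the kernel in $\subgp{(qm,0)}$ for some $q\ge0$. Here $q\ne0$ since
$n\tilde a\in\Gamma'$ for $a\in X$, and $q\ne1$ since
$\Gamma'\ne\Gamma_m$. Setting $\chi(g)=y/(qm)$ for $(y,g)\in\Gamma'$
defines a homomorphism $\chi:\Z_n\to\R/\Z$, with
$\chi(a)=\pm\|a\|_m/(qm)\ne0$ on $X$. Every nonzero homomorphism
$\Z_n\to\R/\Z$ has the form $g\mapsto ug/m'$ with $u\in U$ and
$1<m'\mid n$.
\end{proof}

\section{The main results}

We first show that most elements of a large incomplete set have small
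norm. The proof combines the greedy procedure of \cite{EH,OLS} with a
standard Fourier argument.

\begin{lem}\label{char}
Let $A\subset U$ be incomplete, and let $s$ be an integer with
$4\le s\le\sqrt n$ and $4s\le|A|$. There are $u\in U$ and a divisor $m>1$
of $n$ such that $\|ua\|_m/m\le128n^2/s^5$ for all but at most $4s$
elements $a\in A$.
\end{lem}

\begin{proof}
Choose disjoint subsets $A_1,A_2,Y$ of $A$ of size $s$. As long as some
unused $a\in A$ has $\lambda_{S_Y^0}(a)>n/s$, add it to $Y$. This stops
after fewer than $s$ steps. Put $B=S_Y^0$ and $B_j=S_{A_j}^0$. By
(\ref{eq:quad}), these three sets have size at least $s^2/16$. Some
$a\in A$ is still unused, and $a+B+B_1+B_2\subset S_A$. So there is
$g\notin B+B_1+B_2$.

For a homomorphism $\chi:\Z_n\to\R/\Z$ put
$\widehat B(\chi)=\sum_{b\in B}\exp(2\pi i\chi(b))$. Then
$\sum_\chi\widehat B(\chi)\widehat B_1(\chi)\widehat B_2(\chi)\exp(-2\pi i\chi(g))=0$.
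The Cauchy--Schwarz inequality and Parseval's identity give
$$|B||B_1||B_2|\le n\sqrt{|B_1||B_2|}\,\max_{\chi\ne0}|\widehat B(\chi)|.$$
Hence $|\widehat B(\chi)|\ge s^4/(256n)$ for some $\chi(x)=ux/m$ with
$u\in U$ and $m>1$. For every unused $a$, comparing $B+a$ with $B$ yields
$$\frac{4\|ua\|_m}{m}|\widehat B(\chi)|\le|\exp(2\pi i\chi(a))-1|\,|\widehat B(\chi)|
\le2\lambda_B(a)\le\frac{2n}s,$$
and the result follows.
\end{proof}

The next lemma obtains an interval of full heights from very few elements.
One builds an arithmetic progression and then covers all the classes
modulo its difference. This plan is familiar for dense sets of integers;
see S\'ark\"ozy \cite{SAR}, Vu \cite{VU}, and Bringmann and Wellnitz
\cite{BW}.

\begin{lem}\label{interval}
Let $m\ge3$, let $W\le m$ be a positive integer and let $R\ge\log n$. Let
$X$ be a set of units of norm at most $W$, with $Wd\le R|X|$ and
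$|X|\ge R^7$. Assume that the lifts of $X\setminus Y$ generate $\Gamma$
whenever $|Y|\le R^3$. Then there is $X_0\subset X$ with $|X_0|\le R^5$ for
which $W$ consecutive heights are full.
\end{lem}

\begin{proof}
Put $N=|X|$. There are at least $N/2$ distinct lifts, hence at least
$N^2/10$ unordered pairs of distinct lifts. Their sums take at most
$2Wd\le2RN$ values. So some $\gamma\in\Gamma$ is the sum of $P\ge N/(20R)$
pairs, which are necessarily disjoint. Let $y\le2W$ be the height of
$\gamma$. The $2P$ lifts involved have heights in $[1,y]$, so $yd\ge2P$ and
$y\ge W/(10R^2)$.

The group $Q=\Gamma/\subgp\gamma$ has order $yd\le2n$. Each class contains
the lifts of at most $2\lceil W/y\rceil\le4W/y$ elements of $X$. Therefore
any $N/2$ elements of $X$ occupy at least $Ny/(8W)\ge|Q|/(8R)$ classes. By
(\ref{eq:olson}), if $B\subset Q$ and $|B|\le|Q|/(16R)$, then one of these
classes $x$ has $\lambda_B(x)\ge|B|/2$. Starting from $B=\{0\}$, we find
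$O(\log n)$ elements of $X$ whose lifts have more than $|Q|/(16R)$ subset
sums in $Q$.

Do this $t=\lceil32R\rceil$ times with disjoint sets, which is possible
since only $O(R^2)$ elements are used. Let $Y$ be the union of these sets,
$B$ the image of $\Sigma(Y)$ in $Q$, and $H$ the stabilizer of $B$. Theorem
\ref{kneser} gives $|Q|\ge2|Q|-t|H|$, so $H$ has index at most $t$. Now
add elements of $X$ to $Y$, one at a time, as long as some element enlarges
$B$. Each step gains a coset of $H$, so there are at most $t$ steps. At the
end $|Y|=O(R^2)$, and $B$ is invariant under the lifts of $X\setminus Y$.
These generate $\Gamma$, whence $B=Q$.

The heights in $\Sigma(Y)$ lie in $[0,|Y|W]$. So every element with height
in $[|Y|W,(|Y|+1)W]$ belongs to $\Sigma(Y)+j\gamma$ for some $j$ with
$0\le j\le(|Y|+1)W/y=O(R^4)$. At least $P-|Y|\ge R^6/30$ of the pairs with
sum $\gamma$ come from $X\setminus Y$. We obtain $X_0$ by adding $O(R^4)$
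of them to $Y$.
\end{proof}

We can now prove an inverse theorem. It is an analogue, for arbitrary
moduli, of the results of \cite{DF,NSV}. Extending an interval of cosets
one element at a time is a standard device, used also in \cite{HLZ}.

\begin{theorem}\label{inverse}
Fix $0<\varepsilon\le1/100$ and let $n$ be large. Let $A\subset U$ be
incomplete with $|A|\ge K$. After multiplying $A$ by a suitable unit, there
is a divisor $m\ge3$ of $n$ such that
$$T:=\|A\|_m\le m+2n^\varepsilon,$$
and every height in $[n^\varepsilon,T-n^\varepsilon]$ is full for $A$.
\end{theorem}

\begin{proof}
Put $k=|A|$, $\delta=\varepsilon/200$, $s=\lceil n^{1/2-\delta}\rceil$ and
$\eta=128n^{5\delta-1/2}$. By Lemma \ref{char} we may assume that
$\|a\|_m\le\eta m$ on a set $X\subset A$ with $|A\setminus X|\le4s$. In
particular $m\ge1/\eta\ge3$.

Suppose that deleting at most $s$ elements from $X$ leaves a set whose
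lifts do not generate $\Gamma_m$. We then delete them and apply Lemma
\ref{gen}, replacing $A,X,m$ by $uA,uX,m'$. This at least halves
$\max_{a\in X}\|a\|_m/m$, which is at least $1/n$. So it happens at most
$\log_2n$ times, and at the end $|A\setminus X|\le(4+\log_2n)s$.

Lemma \ref{interval} now applies with $W=\lfloor\eta m\rfloor$ and
$R=n^{6\delta}$, and gives a set $X_0$. Put $w=w_m(k)$ and
$M=n^{40\delta}=n^{\varepsilon/5}$. By Lemma \ref{T}(v) and
(\ref{eq:hls}), $3m/4\le T_m(k)\le kw\le3w\sqrt n$. Hence
$\|X_0\|_m\le R^5\eta m\le Mw$.

If $\ell$ consecutive heights are full for a set, then adjoining a unit of
norm $x\le\ell$ extends this interval by $x$ to the right. Fix
$b\in X\setminus X_0$. Starting with $X_0$, adjoin the elements of
$X\setminus(X_0\cup\{b\})$. By Lemma \ref{T}(v), the interval now contains
at least $3m/4$ heights. As all norms are less than $m/2$, we may go on to
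adjoin the elements of $A\setminus X$, and finally $b$. It follows that
every height in $[Mw,T-Mw]$ is full for $A$. Moreover
$b+S^0_{A\setminus\{b\}}\subset S_A\ne\Z_n$, so (\ref{eq:full}) gives
$W+T-\|X_0\|_m-\|b\|_m<m$. Thus $T<m+Mw$. If $w\le M^4$ we are done.

Suppose that $w>M^4$. Since $T_m(k+1)\ge m-1$, Lemma \ref{T}(ii) gives
$T_m(k)\ge m-2w$. By (\ref{eq:excess}), at most $3M$ units of norm at most
$w/2$ lie outside $A$. By Lemma \ref{sieve}, $A$ then contains a pair
$\pm a$. Hence $S_A^0=S_A\ne\Z_n$.

Let $(y,g)\in\Gamma$ with $M^5\le y\le Mw$. Choose an integer
$j\in[8M,9M]$, with $j\equiv g\pmod2$ if $n$ is even. Then $z=y/j$ lies in
$[M^3,w/8]$. By Lemma \ref{sieve}, more than $12M$ units have norm in
$[z-M^2,z]$, so we can select $j-2$ of them in $A$. Subtracting their lifts
from $(y,g)$ leaves an element $(y',g')$ with $M^3\le y'\le w/2$, where
$g'$ is even if $n$ is even.

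By Lemma \ref{sieve} again, there are more than $12M$ integers
$x\in(0,y'/2)$ such that $x$ and $g'-x$ are both units. The lifts of these
units are $(x,x)$ and $(y'-x,g'-x)$, and the pairs $\{x,g'-x\}$ are
disjoint. So one pair lies in $A$ and avoids the selected elements. Hence
$(y,g)\in\Sigma(A)$. By symmetry, every height in
$[n^\varepsilon,T-n^\varepsilon]$ is full, and (\ref{eq:full}) gives
$T\le m+2n^\varepsilon$.
\end{proof}

It remains to examine the heights below $n^\varepsilon$. Put $L=n^{1/100}$.

\begin{lem}\label{low}
Let $A\subset U$ be incomplete with $k=|A|>K$. Let $A$, $m$ and $T$ be as
in the conclusion of Theorem \ref{inverse} with $\varepsilon=1/100$, and
put $w=w_m(k)$. Then $m\ge k-2L\ge1.9\sqrt{\varphi(n)}$, and the following
hold.
\begin{itemize}
\item[(i)] If $w>L^2$, then $k=K+1$ and $A$ contains every unit of norm at
most $L$.
\item[(ii)] If $2\le w\le L^2$, then every height in $[4,T-4]$ is full.
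\item[(iii)] If $w\ge2$, then $0\in S_A$. If in addition $n$ is odd, then
every height in $[2,T-2]$ is full.
\item[(iv)] If $w=1$, then $m\le\sqrt{2n}+1$, and every height in
$[2t,T-2t]$ is full, where $t=\lceil1.2\,n/\varphi(n)\rceil$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\max(k,m-1)\le T_m(k)\le T\le m+2L$. This gives the bound on $m$,
and shows that the right side of (\ref{eq:excess}) is at most $3L$.
Furthermore,
\begin{equation}\label{eq:robust}
\mbox{if $X\subset A$ and $|A\setminus X|\le n^{1/4}$, then the lifts of $X$ generate $\Gamma$.}
\end{equation}
Indeed, otherwise Lemma \ref{gen} gives $\|uX\|_{m'}/m'\le T/(2m)<3/4$,
contrary to Lemma \ref{T}(v). By Theorem \ref{inverse} and symmetry, the
claims about full heights need only be checked for heights at most $L$.

\medskip
{\it Case 1.\/} $w>L^2$.

If $k\ge K+2$, then $T\ge T_m(k-1)+w\ge m-1+w$, which is impossible. A
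missing unit of norm at most $L$ would contribute more than $3L$ to
(\ref{eq:excess}). This proves (i), and $\pm1\in A$ gives $0\in S_A$.

Let $n$ be odd and let $y_1,y_2\le L$ be powers of $2$. Every
$(y_1+y_2,g)\in\Gamma$ is a sum of two lifts $(y_1,a)$ and $(y_2,g-a)$:
choose $a\equiv y_1\pmod m$ with $a\not\equiv0,g$ modulo each prime
dividing $n$ but not $m$. Each of these lifts comes from two elements of
$A$. Now every $y\in[2,L]$ is a sum of two equal powers of $2$, or of at
least two distinct ones. Choosing arbitrary lifts for all but two of the
summands, we see that $y$ is full.

\medskip
{\it Case 2.\/} $2\le w\le L^2$.

Here $d\ge h\ge k/(2w)>n^{0.47}$. By (\ref{eq:excess}), $A$ contains all
but at most $3L$ of the $2h$ units of norm $1$. So it contains a pair
$\pm a$, and $0\in S_A$.

Let $(y,g)\in\Gamma$ with $2\le y\le L$, and assume that
$g\equiv y\pmod2$ if $n$ is even. Subtract the lifts of $y-2$ elements of
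$A$ of norm $1$. This leaves $(2,g')$, where $g'$ is even if $n$ is even.
By the Chinese remainder theorem, at least $3^{-\omega}d$ residues
$a\equiv1\pmod m$ are such that $a$ and $g'-a$ are both units. For all but
$O(L)$ of them, $a$ and $g'-a$ are distinct unused elements of $A$. Hence
$(y,g)=\sigma(Y)$ for a set $Y\subset A$ of elements of norm $1$.

The parity assumption is no restriction if $n$ is odd or $m$ is even. So
suppose that $n$ is even and $m$ is odd. We claim that $A$ has an element
of norm $2$. If $w\ge3$, this follows from (\ref{eq:excess}). If $w=2$ and
the claim fails, then all but at most $3L$ elements of $A$ have norm $1$.
Their lifts lie in the proper subgroup defined by $y\equiv g\pmod2$,
contrary to (\ref{eq:robust}). Subtracting the lift of an element of norm
$2$ changes the parity of $g-y$. Therefore every height in $[4,L]$ is
full. This proves (ii) and (iii).

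\medskip
{\it Case 3.\/} $w=1$.

We have $m-1\le T_m(k)=k\le2h\le2n/m$, so $m\le\sqrt{2n}+1$. Let $V$ be the
set of lifts of the elements of $A$ of norm $1$. Then
$|V|\ge(k-3L)/2\ge0.95\sqrt{\varphi(n)}$, while
$d\le n/(1.9\sqrt{\varphi(n)})$.

Call an element of height $2$ {\em popular} if it is the sum of at least
$L^2$ unordered pairs of distinct elements of $V$. Fewer than $L^2d$ pairs
have an unpopular sum. So there is $v\in V$ such that
$V'=\{x\in V:\ v+x\mbox{ is popular}\}$ satisfies
$$|V\setminus V'|\le1+2L^2d/|V|\le L^3.$$
Thus $|V'|\ge0.9\sqrt{\varphi(n)}$ and $t|V'|\ge2d$. By (\ref{eq:robust}),
$V'$ generates $\Gamma$. Hence, for $v'\in V'$, the set $Z=V'-v'$ contains
$0$ and generates the subgroup $D$ of elements of height $0$.

Suppose that the $t$-fold sumset of $Z$ is not $D$, and let $H$ be its
stabilizer. Then $H\ne D$, so $|Z+H|\ge2|H|$. Theorem \ref{kneser} gives
$d>t|Z+H|/2\ge d$, a contradiction. Therefore every element of height $t$
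is a sum of $t$ elements of $V'$, and every element of height $2t$ is a sum
of $t$ popular elements, repetitions being allowed.

Given an element of height $y\in[2t,L]$, subtract $y-2t$ distinct elements
of $V$ and write the remainder as a sum of $t$ popular elements. Replace
these in turn by pairs of unused elements of $V$. This is possible because
each has at least $L^2$ disjoint representations, and at most $L$ elements
are ever used. So $y$ is full.
\end{proof}

We turn to the results stated in the Introduction. The letters $k,m,T,w$
keep the meaning they have in Lemma \ref{low}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be obtained by deleting one element from an incomplete set of size
$f(n)$. Then $S_A^0\ne\Z_n$. We may assume that $k=f(n)-1\ge K+2$. By Lemma
\ref{low}, every height in $[F,T-F]$ is full, with $F=4$ or $F=2t$. By
(\ref{eq:full}),
$$m-2+2F\ge T\ge T_m(K+1)+(k-K-1)\ge m-2+k-K.$$
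Hence $f(n)\le K+2F+1\le K+10n/\varphi(n)$.

Suppose next that $n$ has no divisor in $[\sqrt{\varphi(n)},25\sqrt n\,]$,
and let $A$ be any incomplete set of size $k>K$. Then $m>25\sqrt n$, and
(\ref{eq:hls}) gives $w\ge(m-1)/k>12$. If $w>L^2$, then $k=K+1$ by Lemma
\ref{low}(i). Otherwise parts (ii) and (iii) of that lemma and
(\ref{eq:full}) give $T\le m+6$. Then $T_m(k-1)\le T-w\le m-2$, and again
$k=K+1$.

For the last assertion, let $q$ be the product of the primes up to a large
bound, so that $q/\varphi(q)$ is large. Choose a prime $p$ with
$$\frac{q^2}{10\varphi(q)}\le p\le\frac{q^2}{5\varphi(q)},$$
and put $n=pq$. We claim that $K\le q-2$. If $m\mid q$, then
$T_m(q-1)\ge q-1>m-2$. If $m=pm'$ with $m'\mid q$, then
$h=\varphi(q)/\varphi(m')$ and $r_i\ge im'/\varphi(m')-m'$. Hence
$w_m(i)\ge m'(i/(2\varphi(q))-1)$, and
$$T_m(q-1)\ge m'(q-1)\Big(\frac q{4\varphi(q)}-1\Big)>m'p=m.$$
This proves the claim. Now put $j=\lfloor p/q\rfloor-1$, so that $j<q$ and
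$q+j<p$. Consider the set of units
$$A=\{1\}\times\{1,2,\ldots,q+j\}\subset\Z_q\times\Z_p\cong\Z_n.$$
A nonempty subset sum with first coordinate $0$ has exactly $q$ terms, so
its second coordinate takes at most $qj+1<p$ values. Thus $A$ is
incomplete, and $f(n)-K\ge j+2\ge p/q\ge n/(11\varphi(n))$.
\end{proof}

Under the condition on divisors, the completeness of a set of $K+1$ units
depends only on the total sums of lifts. Let $E_m$ be the set of elements
of $\Gamma_m\setminus\Sigma(U)$ of height at most $L$.

\begin{theorem}\label{criterion}
Let $n$ be large, with no divisor in $[\sqrt{\varphi(n)},25\sqrt n\,]$. A
set $A$ of $K+1$ units is incomplete if and only if there are $u\in U$ and
a divisor $m>25\sqrt n$ of $n$ such that $\tau(uA)\in E_m+E_m$ in
$\Gamma_m$. We have $f(n)=K+1$ if such a set exists, and $f(n)=K$
otherwise.
\end{theorem}

\begin{proof}
The condition is sufficient by Lemma \ref{ends}. Conversely, let $A$ be
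incomplete and normalized as in Lemma \ref{low}. As above $m>25\sqrt n$ and
$w>12$, so $S_A^0\ne\Z_n$. Put $F=L$ if $w>L^2$, and $F=3$ otherwise. Then
$A$ contains every unit of norm at most $F$. In the first case this is
Lemma \ref{low}(i). In the second it follows from (\ref{eq:excess}),
because $T-T_m(k)\le7<w-3$. So $\Sigma(A)$ and $\Sigma(U)$ agree up to
height $F$. All heights strictly between $F$ and $T-F$ are full, and Lemma
\ref{ends} gives $\tau(A)\in E_m+E_m$. The last sentence follows from
Theorem \ref{main}.
\end{proof}

For odd $n$ a condition of this kind can be solved explicitly.

\begin{lem}\label{solve}
Let $n$ be odd, $3\le m<n$ and $k>K$. Let $E\subset\Gamma$ consist of the
elements of negative height, the nonzero elements of height $0$, and the
set $N=\{(1,g)\in\Gamma:\ g\notin U\}$. There is a set $A$ of $k$ units
with $\tau(A)\in E+E$ if and only if $T_m(k)\le m+e_m(k)$.
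\end{lem}

\begin{proof}
The height of $\tau(A)$ is $\|A\|_m-m$. Since $d\ge3$, the set $E+E$
contains every element of height at most $0$. It contains no element of
height greater than $2$. If $T_m(k)\le m+2$, then Lemma \ref{T}(ii),(iii)
gives $k\le3\sqrt n<\varphi(n)$ and $w_m(k)+1<m/2$. So we may assume that
$T_m(k)\in\{m+1,m+2\}$.

If $\nu=0$, then $N=\emptyset$ and $E+E$ has no element of positive height.
If $\nu\ge2$, then $|N|\ge2$, so $E+E$ contains every element of height
$1$. It also contains every $(2,g)\in\Gamma$: choose $x\equiv1\pmod m$
which is $0$ modulo one of the $\nu$ primes and $g$ modulo another, and
write $(2,g)=(1,x)+(1,g-x)$. This settles the cases $\nu\ne1$.

Let $\nu=1$ and let $p$ be the prime in question. Then
$N=\{(1,g)\in\Gamma:\ p\mid g\}$ has $d/p$ elements. Hence $(2,g)\in E+E$
if and only if $p\mid g$, while $(1,g)\notin E+E$ if and only if $d=p$ and
$p\mid g$. Let $c(A)$ be the second coordinate of $\tau(A)$, taken modulo
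$p$.

The lifts of the $2h$ units of a given norm cover each nonzero residue
modulo $p$ exactly $2h/(p-1)\ge2$ times. So these units split into $h$
pairs with opposite residues. Let $k\equiv i\pmod{2h}$ with $0\le i<2h$,
and call a set $A$ of $k$ units {\em minimal} if $\|A\|_m=T_m(k)$. A
minimal set consists of all the units of norm less than a certain value,
which contribute $0$ to $c(A)$, and of any $i$ units whose norm equals that
value.

A minimal set with $c(A)\ne0$ exists if and only if $i\ne0$. Indeed, for
$i\ne0$ we can exchange one of the $i$ units for another with a different
residue. A minimal set with $c(A)=0$ exists if and only if $i\ne1,2h-1$.
To see this we may assume $i\le h$, by taking complements. For even $i$ use
opposite pairs. For odd $i\ge3$ use three units with residues $1,1,-2$, and
$(i-3)/2$ of the untouched pairs. (If $p=3$, the residue $1$ occurs
$h\ge3$ times.)

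\medskip
{\it Case 1.\/} $T_m(k)=m+2$.

We need a minimal set with $c(A)=0$, and this exists exactly when
$k\not\equiv\pm1\pmod{2h}$. Since $m+2$ is odd, $2h\nmid k$. So the
condition is $e_m(k)=2$.

\medskip
{\it Case 2.\/} $T_m(k)=m+1$.

Some minimal set works unless $d=p$ and $2h\mid k$. In that event the
minimal set is unique and has $c(A)=0$, so we need a set with
$\|A\|_m=T_m(k)+1$ and $c(A)=0$. This requires a unit of norm $w_m(k)+1$,
that is, $\gcd(w_m(k)+1,m)=1$. When this holds, exchange a unit of norm
$w_m(k)$ in the minimal set for one of norm $w_m(k)+1$ whose lift has the
same residue modulo $p$. So the condition is $e_m(k)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $K^*\ge K$ be the maximum in the statement. If $K^*>K$, it is attained
at some $m<n$. The set $E$ of Lemma \ref{solve} is disjoint from
$\Sigma(U)$, so Lemmas \ref{solve} and \ref{ends} give an incomplete set of
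size $K^*$. Thus $f(n)\ge K^*$ in all cases.

Conversely, let $A$ be incomplete with $k>K$, normalized as in Lemma
\ref{low}. The hypothesis on the divisors of $n$ excludes $w=1$. By Lemma
\ref{low}(iii), $S_A^0\ne\Z_n$ and every height in $[2,T-2]$ is full. So
$T\le m+2$ by (\ref{eq:full}). If $m=n$, then $w\ge(n-1)/k>L^2$ and
$1\in A$. Every height in $[0,T]$ is then full, and $T\le m-2$, contrary to
$k>K$. Hence $m<n$.

Suppose that $T_m(k)>m+e_m(k)$. Then $T-T_m(k)\le1$, so by
(\ref{eq:excess}) at most one unit of norm $1$ is missing from $A$. As $a$
and $-a$ have the same lift, the elements of $\Gamma\setminus\Sigma(A)$ of
height at most $1$ are exactly those of $E$. Lemma \ref{ends} gives
$\tau(A)\in E+E$, contrary to Lemma \ref{solve}. Therefore $k\le K^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) We use a consequence of a theorem of Ford \cite[Theorem 1(v)]{FORD}: if
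$x>10^5$, $100\le y\le\sqrt x$ and $2y\le y^{1+\theta}\le y^2$, then
$O(x\theta^{0.08})$ integers up to $x$ have a divisor in
$(y,y^{1+\theta}]$. So the integers $n$ with a divisor in
$[n^{1/2-\varepsilon},n^{1/2+\varepsilon}]$ have upper density
$O(\varepsilon^{0.08})$. In particular, almost all $n$ satisfy the
conditions on divisors in Theorems \ref{main} and \ref{exact}.

Fix $\varepsilon>0$, let $n$ have no divisor in this range, and choose $m$
with $T_m(K)\le m-2$. Then $m>K$, so $m>n^{1/2+\varepsilon}$ and $JK=o(m)$.
Lemma \ref{T}(i),(iv) gives $K\sim2\sqrt{\varphi(n)}$, and $f(n)\sim K$ by
Theorem \ref{main}. Letting $\varepsilon$ tend to $0$ proves (i).

(ii) This follows from Theorem \ref{main} and Lemma \ref{T}(iv).

(iii) By (ii) we may assume that $n$ is odd. Put
$k=\lfloor2\sqrt{n-2}\rfloor$. Then $(k+1)^2\ge4n-7$, and equality is
impossible modulo $8$. So $k^2+2k>4n-8$. Lemma \ref{T}(iii) gives
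$T_n(k)>n-2$ and, for $m<n$,
$$T_m(k)\ge\frac{k^2+2k}{4d}+\frac k3>m+2.$$
In particular $k>K$. Suppose that some set of $k$ units is incomplete. In
Lemma \ref{low} we have $m\ge k-2L>\sqrt{2n}+1$, so $w\ge2$. As in the
proof of Theorem \ref{exact}, it follows that $m<n$ and $T_m(k)\le m+2$, a
contradiction.
\end{proof}

\end{document}
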